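# A short proof of the area condition for quasilinear problems with natural growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona Tapia, Malanchini, Martínez Aparicio and Martínez-Aparicio showed that a weighted area condition decides whether the Dirichlet problem for $-\Delta_p u+g(u)|\nabla u|^p=\lambda f(u)$ has a solution with maximum between two consecutive zeros of $f$. We give a short direct proof. Necessity, the harder half, follows from one explicit barrier and one test function, and uses no theorem of elliptic theory. We also show that the original statement has exceptions in dimension one, and we determine them exactly.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded domain, and let $1<p<\infty$ and $p'=p/(p-1)$. Let $f,g\in C(\mathbb R)$ and $0<\alpha<\beta$, with
$$f(\alpha)=f(\beta)=0,\qquad f>0\ \text{ on }(\alpha,\beta).$$
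For $\lambda>0$ consider
$$-\Delta_p u+g(u)|\nabla u|^p=\lambda f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$
As in [1], solutions belong to $C^1(\overline\Omega)$ and satisfy the equation against test functions in $W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$. We call a solution *admissible* if $u\ge0$ and $\max u\in[\alpha,\beta]$. Put
$$G(s)=\int_0^s g(t)\,dt,\qquad A(s)=\int_s^\beta f(t)\,e^{-p'G(t)}\,dt .$$
We always have $A>0$ on $[\alpha,\beta)$. The *area condition* is
$$A>0\quad\text{on }[0,\beta). \tag{AC}$$
The *exceptional case* is
$$N=1,\qquad \min_{[0,\alpha]}A=0,\qquad \int_0^\beta A^{-1/p}\,ds<\infty. \tag{E}$$

**Theorem 1.**

(i) *If (AC) holds and $f(0)\ge0$, then for all large $\lambda$ problem (P) has a nonnegative solution with $\max u\in(\alpha,\beta]$.*

(ii) *If (AC) fails and we are not in case (E), then (P) has no admissible solution for any $\lambda>0$.*

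(iii) *In case (E), condition (AC) fails, but (P) has an admissible solution for all large $\lambda$.*

Parts (i) and (ii) are the main theorem of [1] (Theorem 1.1 there). That theorem is stated for all $N\ge1$ without excluding (E), but the exclusion is necessary.

**Example.** Take $\Omega=(0,\pi)$, $p=4$, $g=0$ and $f(s)=s(1-s)(2s-1)$, so that $\alpha=\frac12$ and $\beta=1$. Then $A(0)=0$, so (AC) fails. However, $u=\sin^2x$ satisfies $(u')^2=4u(1-u)$ and $u''=2(1-2u)$. Hence
$$-\Delta_4u=-3(u')^2u''=24f(u),$$
and $u$ is admissible for $\lambda=24$.

By (iii), Theorem 1 contains the statement of [1] in every case in which that statement is true. In particular it contains it without change for $N\ge2$.

### Known proofs

For $p=2$ and $g=0$, sufficiency is due to Hess [4], and necessity to Clément and Sweers [2] and to Dancer and Schmitt [3]. Loc and Schmitt [8] treated the $p$-Laplacian. The proof in [1] removes the gradient term by a change of unknown and then quotes both halves from [8]. I know of two approaches to necessity.

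* **Reduction to a ball** [3, 8]. A concise recent version is in [10, Section 4]. One shows that the zero extension of $u$ is a subsolution in a ball. The theory of weak sub- and supersolutions gives a maximal solution above it. This solution is radial, and one integrates its ODE. The case $f(0)<0$ needs a further reduction.
* **Sliding a planar solution** [2], extended to Lipschitz $f$ in [9]. This uses Serrin's sweeping principle and applies the strong maximum principle twice: once to get $\max u<\beta$, and once to exclude contact. Neither step is available for general $p$ and merely continuous $f$.

### What is new

The main contribution is the proof of necessity in Section 2. It takes the idea of sliding from [2], and the use of the term $(N-1)/r$ from the radial approach. The new step is to slide a *spherical* front that is given by a quadrature and is a *strict* supersolution. Strictness lets a single test function exclude contact.

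The argument needs no auxiliary boundary value problem, maximal solution, symmetry, regularity theorem, strong maximum principle or change of unknown. The cases $f(0)<0$, $\max u=\beta$ and $\min_{[0,\alpha]}A=0$ need no separate treatment.

Sufficiency (Section 3) is the classical minimization argument of [4, 2], combined with the Kazdan–Kramer substitution [6] as in [1]. I include it for completeness and claim no new idea there. Beyond the direct method it uses one result, which is the only theorem quoted in our proofs.

> **Regularity** (Lieberman [7]). If $v\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ and $\Delta_pv\in L^\infty(\Omega)$, then $v\in C^1(\overline\Omega)$.

Section 4 settles dimension one, including the correction (E). Section 5 is not needed for Theorem 1. It shows that the same tools also give the second theorem of [1], with a rate.

**Conventions.** Admissible solutions do not see the values of $f$ and $g$ above $\beta$. We therefore set $f(s)=0$ and $g(s)=g(\beta)e^{\beta-s}$ for $s\ge\beta$. Then $A=0$ on $[\beta,\infty)$, and $G$ is bounded on $[0,\infty)$. After a translation, $0<|x|<R$ on $\overline\Omega$ for some $R$. We write the equation as
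$$-\Delta_pu=b(u,\nabla u),\qquad b(s,\xi)=\lambda f(s)-g(s)|\xi|^p .$$

## 2. Necessity for $N\ge2$

Call $w\in C^1(\overline\Omega)$ a *strict supersolution* if $w>0$ on $\partial\Omega$ and $-\Delta_pw\ge b(w,\nabla w)+\sigma$ weakly in $\Omega$, for some constant $\sigma>0$. The following lemma is a form of the standard argument that weak solutions are viscosity solutions (compare [5]).

**Lemma 2.** *If $u$ solves (P) and $w$ is a strict supersolution, then $\max_{\overline\Omega}(u-w)\neq0$.*

*Proof.* Suppose that the maximum is $0$. It is attained only in $\Omega$, at points where $u=w$ and $\nabla u=\nabla w$. So for small $\delta>0$ the compact set $\{u-w\ge-\delta\}$ lies in $\Omega$, and $b(u,\nabla u)-b(w,\nabla w)<\sigma$ on it. Testing with $\varphi=(u-w+\delta)^+\not\equiv0$ gives
$$0\le\int_\Omega\big(|\nabla u|^{p-2}\nabla u-|\nabla w|^{p-2}\nabla w\big)\cdot\nabla\varphi\le\int_\Omega\big(b(u,\nabla u)-b(w,\nabla w)-\sigma\big)\varphi<0,$$
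where the first inequality is the monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$. This is a contradiction. ∎

*Proof of Theorem 1(ii) for $N\ge2$.* Fix $\lambda>0$. Since (AC) fails, there is $s_0\in[0,\alpha)$ with $A(s_0)=0$ and $A>0$ on $(s_0,\beta)$.

**Step 1: the slope.** We will build fronts $w$ with $|\nabla w|^p=Q(w)$. Choose any $\chi\in C^1([s_0,\infty))$ with
$$\chi(s_0)<0,\qquad\chi'(s_0)<0,\qquad \chi>0>\chi'\ \text{ on }[\alpha,\infty).$$
For $\varepsilon>0$ define, on $[s_0,\infty)$,
$$Q=p'\lambda e^{p'G}(A+\varepsilon\chi),\qquad m=\frac{N-1}{R}\,(Q^+)^{1/p'}-\varepsilon\lambda e^{p'G}\chi'.$$
The function $Q$ is bounded and $C^1$, and
$$Q'/p'=gQ-\lambda f+\varepsilon\lambda e^{p'G}\chi'. \tag{1}$$

Clearly $m>0$ wherever $\chi'<0$. The remaining set $\{\chi'\ge0\}$ is a compact subset of $(s_0,\alpha)$. There $A>0$, so $m$ converges uniformly on it to a positive continuous function as $\varepsilon\to0$. We can therefore fix $\varepsilon$ such that $m>0$ on all of $[s_0,\infty)$.

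Since $Q(s_0)<0$ and $Q>0$ on $[\alpha,\infty)$, the function $Q$ has a largest zero $a$. It satisfies
$$0<a<\alpha,\qquad Q'(a)\ge0.$$

**Step 2: the front.** The map $s\mapsto\int_\alpha^sQ^{-1/p}$ is an increasing bijection from $(a,\infty)$ onto an interval $(t_0,\infty)$, with $t_0\ge-\infty$. Let $W$ be its inverse. If $t_0$ is finite, put $W=a$ on $(-\infty,t_0]$. Since $Q(a)=0$,
$$W\in C^1(\mathbb R),\qquad W'=Q(W)^{1/p},\qquad W(-\infty)=a,\qquad W(+\infty)=\infty .$$
The continuous function $Y=(W')^{p-1}=Q(W)^{1/p'}$ satisfies $Y'=Q'(W)/p'$ for $t>t_0$, and $Y'=0\le Q'(a)/p'$ for $t<t_0$. Hence $Y$ is locally Lipschitz, and $Y'\le Q'(W)/p'$ for $t\ne t_0$.

For $\tau\in\mathbb R$ let $w=w_\tau=W(\tau-|x|)$. Then $|\nabla w|^p=Q(w)$, and the field
$$|\nabla w|^{p-2}\nabla w=-Y(\tau-|x|)\,\frac{x}{|x|}$$
is Lipschitz on $\overline\Omega$. Its weak divergence is therefore its pointwise divergence, and by (1),
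$$-\Delta_pw=-Y'+\frac{N-1}{|x|}\,Y\ \ge\ -\frac{Q'(w)}{p'}+\frac{N-1}{R}\,Q(w)^{1/p'}=b(w,\nabla w)+m(w).$$
Since $w\ge a>0$ and $\min_{\overline\Omega}m(w)>0$, every $w_\tau$ is a strict supersolution.

**Step 3: sliding.** Suppose that $u$ is admissible. The function $\tau\mapsto\max_{\overline\Omega}(u-w_\tau)$ is continuous. It tends to $-\infty$ as $\tau\to+\infty$, and to $\max u-a>0$ as $\tau\to-\infty$. So it vanishes somewhere, which contradicts Lemma 2. ∎

The proof used neither the sign of $u$ nor the smoothness of $\partial\Omega$, and it applies equally to subsolutions.

## 3. Sufficiency

*Proof of Theorem 1(i).* For now assume only that $f(0)\ge0$. For $s\in[0,\beta]$ put
$$\Psi(s)=\int_0^se^{-G(t)/(p-1)}\,dt,\qquad h(\Psi(s))=f(s)e^{-G(s)}.$$
Extend $h$ continuously to $\mathbb R$, by $f(0)$ on the left and by $0$ on the right. The function $B(t)=\int_t^{\Psi(\beta)}h$ is $C^1$, Lipschitz and bounded below, and $B\circ\Psi=A$ on $[0,\beta]$. By the direct method,
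$$J(v)=\int_\Omega\Big(\frac1p|\nabla v|^p+\lambda B(v)\Big)$$
has a minimizer $v\in W^{1,p}_0(\Omega)$. We have $B\ge B(0)$ on $(-\infty,0]$ and $B=0$ on $[\Psi(\beta),\infty)$, so by truncating we may assume $0\le v\le\Psi(\beta)$.

The minimizer solves $-\Delta_pv=\lambda h(v)$, so $v\in C^1(\overline\Omega)$ by the regularity theorem. The function $u=\Psi^{-1}(v)\in C^1(\overline\Omega)$ takes values in $[0,\beta]$, and
$$|\nabla v|^{p-2}\nabla v=e^{-G(u)}|\nabla u|^{p-2}\nabla u .$$
Testing the equation for $v$ with $e^{G(u)}\varphi$ shows that $u$ solves (P).

It remains to bound $\max u$ from below. Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, and put
$$\theta=\frac{|\{\zeta<1\}|}{|\Omega|},\qquad C_\zeta=\frac1{p|\Omega|}\int_\Omega|\nabla\zeta|^p.$$
For $\gamma,c\in[0,\beta]$, the inequality $J(v)\le J(\Psi(c)\zeta)$ shows that
$$\max u\le\gamma\quad\Longrightarrow\quad\min_{[0,\gamma]}A\le(1-\theta)A(c)+\theta\max_{[0,\beta]}A+\frac{C_\zeta\Psi(c)^p}{\lambda}. \tag{2}$$
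Now assume (AC), and take $\gamma=\alpha$ and $c=\beta$. Then $\min_{[0,\gamma]}A>0$ and $A(c)=0$. The last inequality in (2) fails if we first choose $\zeta$ with $\theta$ small and then take any sufficiently large $\lambda$. For these $\lambda$ we get $\max u>\alpha$. ∎

## 4. Dimension one

Let $\Omega=(0,\ell)$.

*Proof of Theorem 1(ii) for $N=1$.* Let $u$ be admissible, with maximum $M=u(x_0)$. By the equation, $y=|u'|^{p-2}u'$ is $C^1$, with $y'=g(u)|u'|^p-\lambda f(u)$. So $|u'|^p=|y|^{p'}$ is $C^1$, with derivative $p'u'y'$. It follows that $e^{-p'G(u)}|u'|^p-p'\lambda A(u)$ is constant. Evaluating it at $x_0$ gives
$$|u'|^p=Q(u),\qquad\text{where now}\quad Q=p'\lambda e^{p'G}\big(A-A(M)\big).$$
In particular $Q\ge0$ on $[0,M]$. For $\delta>0$,
$$\int_0^M(Q+\delta)^{-1/p}\,ds=\int_0^{x_0}u'\,(Q(u)+\delta)^{-1/p}\,dx\le\ell .$$
Letting $\delta\to0$, we have shown that
$$0\le A(M)\le\min_{[0,\alpha]}A,\qquad \int_0^M\big[e^{p'G}(A-A(M))\big]^{-1/p}\,ds\le(p'\lambda)^{1/p}\ell. \tag{3}$$
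If (AC) fails, the first part of (3) forces $\min_{[0,\alpha]}A=A(M)=0$, so $M=\beta$. The second part then gives (E). ∎

*Proof of Theorem 1(iii).* Let $Q=p'\lambda e^{p'G}A$, which is nonnegative on $[0,\beta]$. By (E), $T=\int_0^\beta Q^{-1/p}\le\ell/2$ for large $\lambda$. Let $U:[0,T]\to[0,\beta]$ be the inverse of $s\mapsto\int_0^sQ^{-1/p}$. The integrand is continuous with values in $(0,\infty]$, so $U\in C^1$ and $U'=Q(U)^{1/p}$. For $\delta>0$,
$$\Big((Q(U)+\delta)^{1/p'}\Big)'=\frac{Q'(U)}{p'}\Big(\frac{Q(U)}{Q(U)+\delta}\Big)^{1/p}.$$
Since $Q'=0$ at every zero of $Q$ in $(0,\beta)$, the right side converges boundedly to $Q'(U)/p'$ on $(0,T)$ as $\delta\to0$. Hence
$$\big((U')^{p-1}\big)'=Q'(U)/p'=g(U)(U')^p-\lambda f(U).$$
As $U'(T)=0$ and $f(\beta)=0$, the function $u(x)=U(\min\{x,\ell-x,T\})$ is an admissible solution. ∎

This completes the proof of Theorem 1.

## 5. Supplement: the size of the gradient term

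Assume $f(0)\ge0$ and $g>0$. Replace $g$ by $Lg$ in (P), where $L\in\mathbb R$, and write $A_L(s)=\int_s^\beta fe^{-p'LG}$. Let $\lambda_{\min}(L)$ be the infimum of the $\lambda$ for which an admissible solution exists.

**Theorem 3.**

(a) *For each $\gamma\in(\alpha,\beta)$ there are $C>0$ and $L_0<0$ such that an admissible solution with $\max u>\gamma$ exists whenever $L<L_0$ and $\lambda>C|L|^{1-p}$.*

(b) *There is $\tilde L\in(-\infty,\infty]$ such that (AC) holds exactly for $L<\tilde L$. It is finite if and only if $f$ changes sign in $[0,\beta]$. Case (E) can occur only at $L=\tilde L$.*

(c) *Suppose that (E) does not occur, as is automatic for $N\ge2$. Then an admissible solution exists for some $\lambda$ if and only if $L<\tilde L$. Moreover $\lambda_{\min}(L)>0$, and $\lambda_{\min}(L)\to\infty$ as $L\uparrow\tilde L$.*

This gives [1, Theorem 1.2], corrected in dimension one, and adds the rate $|L|^{1-p}$. The Example, read with $g=1$ and $L=0$, shows that the correction is needed. Part (a) also gives the limit in [1, Theorem 1.3], since the maximal solution considered there lies above ours. I do not reprove the existence of that maximal solution.

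*Proof.* (a) Let $L<0$, $k=|L|/(p-1)$ and $\rho=e^{kG}$, so that $\Psi'=\rho$ and $A_L'=-f\rho^p$. Put $\omega=\int_0^\gamma|f|\rho^p$. Then $A_L\ge A_L(\gamma)-\omega$ on $[0,\gamma]$, and $A_L\le A_L(\gamma)+\omega$ on $[0,\beta]$.

Fix $c\in(\gamma,\beta)$ and $\zeta$ with $\theta\le\frac12$. If the solution of Section 3 has $\max u\le\gamma$, then (2) gives
$$\frac12\int_\gamma^cf\rho^p\le2\omega+\frac{C_\zeta}\lambda\Big(\int_0^c\rho\Big)^p. \tag{4}$$
Choose constants with $0<g_0\le g\le g_1$ on $[0,\beta]$. For $0\le s\le c$,
$$e^{-kg_1(c-s)}\le\rho(s)/\rho(c)\le e^{-kg_0(c-s)}.$$
Divide (4) by $\rho(c)^p$ and let $k$ be large. The left side is at least a positive constant times $1/k$. The term containing $\omega$ is exponentially small in $k$, and the last term is at most $C_\zeta\lambda^{-1}(g_0k)^{-p}$. Hence $\lambda\le C|L|^{1-p}$, which proves (a).

(b) The same estimates give $\min_{[0,\gamma]}A_L\ge\int_\gamma^cf\rho^p-\omega>0$ for large $k$. So the set of $L$ satisfying (AC) is nonempty. It is open, because $\min_{[0,\alpha]}A_L$ is continuous in $L$. For $K<L$ and $\mu=e^{p'(L-K)G}$, integration by parts gives
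$$A_K(s)=A_L(s)\mu(s)+\int_s^\beta A_L\,\mu' .$$
Since $\mu'>0$, the inequality $A_L\ge0$ on $[0,\beta]$ implies (AC) for every $K<L$. So the set is an interval $(-\infty,\tilde L)$, and (E) can occur only at $\tilde L$.

If $f\ge0$ on $[0,\beta]$, then clearly $\tilde L=\infty$. If $f<0$ on an interval $[s_1,s_2]\subset[0,\beta]$, then as $L\to\infty$,
$$e^{p'LG(s_2)}A_L(s_1)\le\int_{s_1}^{s_2}f+o(1)<0 .$$
Hence $\tilde L<\infty$ in that case.

(c) The first claim follows from (b) and Theorem 1. Now let $u$ be admissible, and place $\Omega$ as in the conventions. For $0<\eta<\alpha/R$ consider the cones
$$z_\tau=\tau+\eta(R-|x|),\qquad0<\tau\le\beta,$$
which take values in $(0,2\beta)$. The quantity $\max(u-z_\tau)$ is positive for small $\tau$ and negative for $\tau=\beta$. By Lemma 2, some $z_\tau$ is not a strict supersolution. Since $-\Delta_pz_\tau=(N-1)\eta^{p-1}/|x|$, it follows that
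$$\lambda\max_{[0,\beta]}f\ \ge\ \frac{N-1}R\,\eta^{p-1}+\eta^p\min_{[0,2\beta]}(Lg).$$
If $\tilde L=\infty$, this shows that $\lambda_{\min}(L)\to\infty$ as $L\to\infty$. For $N\ge2$ and small $\eta$, it also gives a positive lower bound for $\lambda_{\min}$ that is locally uniform in $L\in\mathbb R$. For $N=1$, such a bound follows from (3).

Finally, let $\tilde L<\infty$ and suppose that $\lambda_{\min}(L)\not\to\infty$ as $L\uparrow\tilde L$. Then there are admissible solutions $u_n$ with parameters $(L_n,\lambda_n)\to(\tilde L,\lambda)$, where $0<\lambda<\infty$.

If $N\ge2$, take the fronts $w_\tau$ of Section 2 for $(\tilde L,\lambda)$. Choose $\tau_1<\tau_2$ with $w_{\tau_1}<\alpha$ and $w_{\tau_2}>\beta$ on $\overline\Omega$. For $\tau\in[\tau_1,\tau_2]$ the fronts are bounded in $C^1(\overline\Omega)$ and have a common margin $\sigma>0$. So for large $n$ they are all strict supersolutions for $(L_n,\lambda_n)$ as well. But $\max(u_n-w_\tau)$ vanishes for some such $\tau$, which contradicts Lemma 2.

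If $N=1$, put $M_n=\max u_n$. By (3), $0\le A_{L_n}(M_n)\le\min_{[0,\alpha]}A_{L_n}\to0$, so $M_n\to\beta$. Fatou's lemma in (3) then gives (E) at $\tilde L$, which was excluded. ∎
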